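\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[A short proof of Shiraki's maximal estimate]{A short proof of Shiraki's maximal estimate along restricted directions, with the sharp convergence exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shiraki proved an $H^s\to L^4$ maximal estimate for one-dimensional dispersive equations along a compact set of directions of upper Minkowski dimension $\beta$, for $s>(1+\beta)/4$. We give a short self-contained proof. It needs no Littlewood--Paley decomposition, no splitting of the operator by directions, no time localization and no Hardy--Littlewood--Sobolev inequality. The same proof gives almost everywhere convergence for $s>\max\{1/4,\beta/2\}$. This improves the known exponent $(1+\beta)/4$ for every $0<\beta<1$, and we show that $\beta/2$ cannot be lowered when $\beta>1/2$.
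\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi\in C^2(\R)$ be real-valued, and suppose that for some $C_1,C_2>0$,
\[
|\xi\Phi''(\xi)|\ge C_1,\qquad |\xi\Phi''(\xi)|\ge C_2|\Phi'(\xi)|\qquad(|\xi|\ge1).
\]
The main example is $\Phi(\xi)=|\xi|^a$ with $a>1$. With $A=C_1^{-1}+C_2^{-1}$, the two conditions give
\begin{equation}\label{H}
1+|\Phi'(\xi)|\le A|\xi\Phi''(\xi)|\qquad(|\xi|\ge1).
\end{equation}
Let $\Theta\subset\R$ be nonempty and compact, and fix $L\ge1$ with $\Theta\subset[-L,L]$. Let $N(\delta)$ be the least number of intervals of length $\delta$ that cover $\Theta$, and let
\[
\beta=\limsup_{\delta\to0}\frac{\log N(\delta)}{\log(1/\delta)}\in[0,1]
\]
be the upper Minkowski dimension of $\Theta$. Put $I=(-1,1)$. For $f\in L^2(\R)$ define
\[
S_t^Rf(x)=\frac1{2\pi}\int_{-R}^Re^{i(x\xi+t\Phi(\xi))}\widehat f(\xi)\,d\xi,
\qquad S_tf=\lim_{R\to\infty}S_t^Rf.
\]
Our purpose is to give a simple proof of the following result.

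\begin{theoremA}[Shiraki {\cite[Theorem 1]{Sh}}]
If $1\le q\le4$ and $s>\frac{1+\beta}4$, then
\[
\Big\|\sup_{|t|\le1,\ \theta\in\Theta}|S_tf(\cdot+t\theta)|\Big\|_{L^q(I)}\le C\|f\|_{H^s(\R)}.
\]
\end{theoremA}

\subsection*{Previous results and proofs}
For $\Theta=\{0\}$ and $\Phi=|\xi|^a$, almost everywhere convergence to the initial datum holds for all $f\in H^s$ exactly when $s\ge1/4$. This is due to Carleson \cite{Ca}, Dahlberg--Kenig \cite{DK} and Sj\"olin \cite{Sj}; for the $L^4$ maximal estimate see Kenig--Ponce--Vega \cite{KPV}. When $\Theta=[-1,1]$ and $\Phi=\xi^2$, Sj\"ogren and Sj\"olin \cite{SS} showed that $s>1/2$ is necessary. For general $\Theta$ we know of three proofs that reach the exponent $(1+\beta)/4$.

\begin{itemize}
\item Cho, Lee and Vargas \cite{CLV} treated $\Phi=\xi^2$ and $q=2$. They decompose $f$ dyadically, cut $\Theta$ into pieces whose size depends on the frequency, and apply a time localization lemma and a $TT^*$ argument to each piece.
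\item Shiraki \cite{Sh} keeps both decompositions and removes the time localization. He splits the $TT^*$ form into three regions, and in one of them splits the frequency integral again. The pieces are estimated by van der Corput's first and second derivative tests, the Hardy--Littlewood--Sobolev inequality and Young's inequality. Cho and Shiraki \cite{CS1} use this scheme for $\Phi=|\xi|^a$ to treat all $q\ge2$ and fractal measures.
\item Li, Wang and Yan \cite{LWY} treat $\Phi=\xi^2$, along more general curves. After the same two decompositions, they use Fourier series and time localization to reduce to the estimate for $\Theta=\{0\}$, which is taken as an input.
\end{itemize}

For $q=4$ the exponent in Theorem A cannot be lowered \cite{CS1}. Whether it is sharp for pointwise convergence when $0<\beta<1$ is stated as open in \cite{CS2}. Minguill\'on \cite{Mi} records it as the best known exponent in dimension one, and as conjecturally sharp.

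\subsection*{What is new}
We work with the larger maximal function
\[
Mf(x)=\sup\{|S_t^Rf(x+t\theta)|:\ R>0,\ |t|\le1,\ \theta\in\Theta\},
\]
which is defined at every point for every $f\in L^2$.

\begin{theorem}\label{main}
If $2\le q<\infty$ and $s>\max\{\frac14,\frac12-\frac{1-\beta}q\}$, then $\|Mf\|_{L^q(I)}\le C\|f\|_{H^s(\R)}$.
\end{theorem}

For $q=4$ the condition is exactly $s>(1+\beta)/4$. Since $I$ is bounded, H\"older's inequality then gives all of Theorem A.

The main contribution is the proof, which is contained in Section \ref{proof}. It rests on the observation that \eqref{H} makes the $TT^*$ kernel decay in terms of the \emph{space-time distance between the points where the solution is evaluated}. Shiraki bounds the kernel in terms of the distance between the base points $x$. This requires the directions to be close together, which is the reason for decomposing $\Theta$ at each frequency scale. With the space-time distance, all directions and frequencies can be treated at once. What remains is one integration by parts, one covering estimate and H\"older's inequality.

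The simpler argument also gives more. For $2\le q<4$ and $0<\beta<1$, the range of $s$ in Theorem \ref{main} appears to be new, even for $\Phi=\xi^2$. The case $q=2$ gives almost everywhere convergence for $s>\max\{1/4,\beta/2\}$, so $(1+\beta)/4$ is not the convergence threshold. In Section \ref{conv} we deduce this and prove a matching lower bound.

\subsection*{Sources of the ideas}
Linearization followed by $TT^*$ is the Kolmogorov--Seliverstov--Plessner method, used for $\Theta=\{0\}$ in \cite{Ca,Sj}. The sublevel set argument in Lemma \ref{kernel} adapts the usual proof of van der Corput's lemma \cite[Chapter VIII]{St}, and inequality \eqref{key} replaces the case analysis in \cite{Sh}. Combining Fourier decay with an energy integral is classical; see \cite{Ma,EO}. A count similar to the one in Lemma \ref{potential} appears in \cite{Mi}, where it is applied after frequency and time localization, together with the Du--Zhang fractal estimate.

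\section{The proof}\label{proof}

For $z=(x,t)\in\R^2$ write
\[
|z|=|x|+|t|,\qquad \phi_z(\xi)=x\xi+t\Phi(\xi).
\]
Note that $\phi_z$ is linear in $z$. Implicit constants may depend on $A$, $\Theta$, the exponents, and the number $D$ below.

\begin{lemma}\label{kernel}
Let $0<|z|\le D$ and $\frac14<s<\frac12$. For all $\lambda,R>0$,
\begin{align}
\Big|\int_{-\lambda}^{\lambda}e^{i\phi_z(\xi)}\,d\xi\Big|&\lesssim(\lambda/|z|)^{1/2},\label{K1}\\
\Big|\int_{-R}^{R}e^{i\phi_z(\xi)}|\xi|^{-2s}\,d\xi\Big|&\lesssim|z|^{2s-1}.\label{K2}
\end{align}
\end{lemma}

\begin{proof}
Write $\phi=\phi_z$. The range $|\xi|\le1$ contributes at most $2\min\{1,\lambda\}\le2(D\lambda/|z|)^{1/2}$ to \eqref{K1}. So let $\lambda>1$, and let $J$ be $[1,\lambda]$ or $[-\lambda,-1]$. By \eqref{H}, $\Phi''$ does not vanish on $J$, so $\phi'$ is monotone there. Since $x=\phi'-t\Phi'$ and $\phi''=t\Phi''$, \eqref{H} also gives
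\begin{equation}\label{key}
|z|\le|\phi'|+|t|(1+|\Phi'|)\le|\phi'|+A\lambda|\phi''|\qquad\text{on }J.
\end{equation}
Put $\delta=(|z|/\lambda)^{1/2}$. By monotonicity, $E=\{\xi\in J:|\phi'(\xi)|\le\delta\}$ is an interval (possibly empty) and $\int_E|\phi''|\le2\delta$. Integrating \eqref{key} over $E$ gives $|z||E|\le(1+2A)\lambda\delta$, that is,
\[
|E|\le(1+2A)/\delta.
\]
The set $J\setminus E$ consists of at most two intervals. On each of them $1/\phi'$ is monotone, of constant sign, and at most $1/\delta$ in modulus. If the endpoints are $c<d$, integration by parts gives
\[
\Big|\int_c^de^{i\phi}\Big|=\Big|\Big[\frac{e^{i\phi}}{\phi'}\Big]_c^d-\int_c^de^{i\phi}\Big(\frac1{\phi'}\Big)'\Big|\le\frac3\delta.
\]
Thus $|\int_Je^{i\phi}|\le(7+2A)/\delta$, which proves \eqref{K1}.

For \eqref{K2}, insert $|\xi|^{-2s}=2s\int_{|\xi|}^\infty\lambda^{-2s-1}d\lambda$ and use Fubini's theorem. By the trivial bound and \eqref{K1}, the left side of \eqref{K2} is at most
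\[
\int_0^\infty\Big|\int_{|\xi|\le\min\{\lambda,R\}}e^{i\phi}\,d\xi\Big|\frac{d\lambda}{\lambda^{2s+1}}
\lesssim\int_0^{1/|z|}\frac{d\lambda}{\lambda^{2s}}+|z|^{-1/2}\int_{1/|z|}^\infty\frac{d\lambda}{\lambda^{2s+1/2}}
\lesssim|z|^{2s-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{potential}
Let $t:I\to[-1,1]$ and $\theta:I\to\Theta$ be measurable, and put $z(x)=(x+t(x)\theta(x),\,t(x))$. If $0<\alpha<1-\beta$, then
\[
\sup_{y\in I}\int_I|z(x)-z(y)|^{-\alpha}\,dx\le C(\alpha,\Theta).
\]
\end{lemma}

\begin{proof}
Fix $y$ and write $z(y)=(w,\tau)$. If $|z(x)-z(y)|\le\delta$, then
\[
|x-(w-\tau\theta(x))|\le|x+t(x)\theta(x)-w|+L|t(x)-\tau|\le L\delta.
\]
So $x$ lies within $L\delta$ of the set $w-\tau\Theta$. As $|\tau|\le1$, this set is covered by $N(\delta)$ intervals of length $\delta$. Fix $\gamma$ with $\alpha<\gamma<1-\beta$. By the definition of $\beta$,
\[
|\{x\in I:|z(x)-z(y)|\le\delta\}|\le(2L+1)\delta N(\delta)\lesssim\delta^\gamma\qquad(0<\delta\le1).
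\]
Integrating the distribution function, we find that the integral in the lemma is at most $2+C\int_1^\infty u^{-\gamma/\alpha}du<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\beta=1$, then $s>1/2$, and $Mf\le\|\widehat f\|_1\lesssim\|f\|_{H^s}$ by Cauchy--Schwarz. If $\beta<1$, we may lower $s$ and assume that $\frac14<s<\frac12$. The hypothesis on $s$ then says that
\[
\alpha:=(1-2s)q/2<1-\beta.
\]

The function $S_t^Rf(x+t\theta)$ is continuous in $(x,R,t,\theta)$. By monotone convergence, it suffices to bound the maximum over a finite set of triples $(R,t,\theta)$, uniformly in that set. Let $(R(x),t(x),\theta(x))$ be the first triple that attains the maximum at $x$, and define $z(x)$ as in Lemma \ref{potential}. By duality, we must show that
\[
B:=\Big|\int_Ih(x)\int_{|\xi|\le R(x)}e^{i\phi_{z(x)}(\xi)}\widehat f(\xi)\,d\xi\,dx\Big|\lesssim\|f\|_{H^s}
\]
whenever $H:=|h|^{q/(q-1)}$ has integral $1$ over $I$. Cauchy--Schwarz in $\xi$ gives $B^2\lesssim Q\|f\|_{H^s}^2$, where
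\begin{align*}
Q&=\int_\R\Big|\int_I\mathbf 1_{\{|\xi|\le R(x)\}}e^{i\phi_{z(x)}(\xi)}h(x)\,dx\Big|^2|\xi|^{-2s}\,d\xi\\
&=\iint_{I^2}h(x)\overline{h(y)}\int_{|\xi|\le\min\{R(x),R(y)\}}e^{i\phi_{z(x)-z(y)}(\xi)}|\xi|^{-2s}\,d\xi\,dx\,dy.
\end{align*}
We have $|z(x)-z(y)|\le2L+4$, and $z(x)\ne z(y)$ for almost every $(x,y)$ by Lemma \ref{potential}. Apply \eqref{K2}, write $|h|=H^{1/q}H^{1-2/q}$, and use H\"older's inequality:
\begin{align*}
Q&\lesssim\iint_{I^2}\frac{|h(x)||h(y)|}{|z(x)-z(y)|^{1-2s}}\,dx\,dy\\
&\le\Big(\iint_{I^2}\frac{\sqrt{H(x)H(y)}}{|z(x)-z(y)|^{\alpha}}\,dx\,dy\Big)^{2/q}\Big(\iint_{I^2}H(x)H(y)\,dx\,dy\Big)^{1-2/q}.
\end{align*}
The second factor equals $1$. The first is bounded by Lemma \ref{potential}, since $2\sqrt{H(x)H(y)}\le H(x)+H(y)$. Hence $Q\lesssim1$. This proves Theorem \ref{main}, and with it Theorem A.
\end{proof}

\section{The convergence exponent}\label{conv}

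The following corollary also shows that, for every $f$ in Theorem A and almost every $x$, the limit defining $S_tf(x+t\theta)$ exists for all $(t,\theta)$ simultaneously.

\begin{corollary}\label{cor}
Let $s>\max\{1/4,\beta/2\}$ and $f\in H^s(\R)$. For almost every $x\in\R$, the functions $S_t^Rf(x+t\theta)$ converge uniformly in $(t,\theta)\in[-1,1]\times\Theta$ as $R\to\infty$, and
\[
\lim_{t\to0}\ \sup_{\theta\in\Theta}|S_tf(x+t\theta)-f(x)|=0.
\]
\end{corollary}

\begin{proof}
By translation invariance it suffices to consider $x\in I$. Put $f_n=S_0^nf$, so that $f_n\to f$ in $H^s$. Then
\[
\omega_n(x):=\sup_{R,R'\ge n}\ \sup_{|t|\le1,\,\theta\in\Theta}|(S_t^Rf-S_t^{R'}f)(x+t\theta)|\le2M(f-f_n)(x).
\]
The sequence $\omega_n$ is decreasing, and it tends to $0$ in $L^2(I)$ by Theorem \ref{main} with $q=2$. So it tends to $0$ almost everywhere, which is the first claim. The uniform limit is continuous on the compact set $[-1,1]\times\Theta$. Its value at $t=0$ is $\lim f_n(x)$, which equals $f(x)$ almost everywhere.
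\end{proof}

If $\Phi=|\xi|^a$ with $a>1$ and $0\in\Theta$, the number $1/4$ cannot be lowered, by \cite{DK,Sj}. We now show that $\beta/2$ cannot be lowered when it exceeds $1/4$, for any $\Theta$ and any $\Phi$ satisfying \eqref{H}. As in \cite{SS}, we superpose solutions that focus at different times.

\begin{proposition}\label{sharp}
Let $\beta>1/2$, $0\le s<\beta/2$ and $t_n=2^{-n}$. There is $f\in H^s(\R)$ such that each $S_{t_n}f$ is continuous and
\[
\lim_{n\to\infty}\ \sup_{\theta\in\Theta}|S_{t_n}f(x+t_n\theta)|=\infty\qquad\text{for every }x\in I.
\]
\end{proposition}

\begin{proof}
Fix $b,b'$ with $\max\{2s,1/2\}<b<b'<\beta$.

\emph{The focal points.} Given $n\ge1$, there are arbitrarily large $\lambda$ with $N(1/(t_n\lambda))\ge\lambda^{b'}$. For such $\lambda$ let $G=\lambda^{-1}\Z\cap[-L-3,L+3]$. For $v\in G\cap[-2,2]$, let $G_v$ be the set of points of $G$ within $1/(2\lambda)$ of $v+t_n\Theta$. The closed intervals of length $1/\lambda$ centred at these points cover $v+t_n\Theta$, so $\#G_v\ge\lambda^{b'}$.

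Choose $\lfloor\lambda^{1-b}\rfloor$ points of $G$ independently and uniformly at random. Since $\#G\lesssim\lambda$, the probability that some $G_v$ contains none of them is $O(\lambda\exp(-c\lambda^{b'-b}))$, which is less than $1$ for large $\lambda$. Every $x\in I$ is within $1/(2\lambda)$ of some $v$. We therefore obtain an arbitrarily large $\lambda_n\ge1$ and a set $Y_n\subset\lambda_n^{-1}\Z\cap[-L-3,L+3]$ such that
\begin{equation}\label{hit}
\#Y_n\le\lambda_n^{1-b},\qquad \operatorname{dist}(x+t_n\Theta,Y_n)\le\lambda_n^{-1}\quad\text{for all }x\in I.
\end{equation}
We take the $\lambda_n$ so large that
\begin{equation}\label{sum}
\sum_nn\big(\lambda_n^{s-b/2}+2^{n/2}\lambda_n^{1/2-b}\big)<\infty.
\end{equation}

\emph{The initial datum.} Let
\[
F(u)=\int_{-1}^1(1-|\xi|)e^{iu\xi}\,d\xi=\Big(\frac{\sin(u/2)}{u/2}\Big)^2,
\qquad g_n(x)=\sum_{y\in Y_n}F(\lambda_n(x-y)).
\]
Since $F\ge0$ on $\R$ and $F\ge1/2$ on $[-1,1]$, \eqref{hit} gives $\sup_{\theta\in\Theta}g_n(x+t_n\theta)\ge1/2$ for all $x\in I$. Moreover $\|g_n\|_\infty\le\sup_u\sum_{k\in\Z}F(u-k)\lesssim1$ and $\|g_n\|_1\lesssim\lambda_n^{-b}$. As $\widehat g_n$ is supported in $[-\lambda_n,\lambda_n]$, it follows that $\|g_n\|_{H^s}\lesssim\lambda_n^{s-b/2}$. By \eqref{sum},
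\[
f=\sum_{m\ge1}m\,S_{-t_m}g_m\in H^s.
\]

\emph{The solution at time $t_n$.} For $0<|\tau|\le1$ we have
\[
S_\tau^Rg_m(x)=\lambda_m^{-1}\sum_{y\in Y_m}\int_{-R}^R(1-|\xi|/\lambda_m)_+\,e^{i((x-y)\xi+\tau\Phi(\xi))}\,d\xi.
\]
The function $(1-|\xi|/\lambda_m)_+$ is the average of $\mathbf 1_{[-\mu,\mu]}(\xi)$ over $0<\mu<\lambda_m$. So \eqref{K1} and \eqref{hit} give
\[
|S_\tau^Rg_m(x)|\lesssim\lambda_m^{1/2-b}|\tau|^{-1/2},
\]
uniformly in $R$ and in $x$ in any fixed bounded set. If $m\ne n$, then $|t_n-t_m|\ge2^{-m-1}$. By \eqref{sum}, the terms with $m\ne n$ in
\[
S_{t_n}^Rf=\sum_mm\,S^R_{t_n-t_m}g_m
\]
are therefore dominated on bounded sets by a summable sequence independent of $n$ and $R$. The $m$th term does not depend on $R$ once $R\ge\lambda_m$. Hence $S_{t_n}^Rf$ converges locally uniformly as $R\to\infty$, the limit $S_{t_n}f$ is continuous, and $S_{t_n}f=ng_n+O(1)$ on $[-L-1,L+1]$, uniformly in $n$. Consequently
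\[
\sup_{\theta\in\Theta}|S_{t_n}f(x+t_n\theta)|\ge n/2-O(1)\qquad(x\in I).\qedhere
\]
\end{proof}

Thus, for $\Phi=|\xi|^a$ with $a>1$ and any compact $\Theta$ containing $0$, the critical Sobolev exponent for almost everywhere convergence along $\Theta$ is $\max\{1/4,\beta/2\}$. We make no claim at the critical exponent itself.

\end{document}
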